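\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\dL{d_{\rm L}}

\begin{document}

\title{\bf Short Proofs for Optimal Confidence Bands\\ under Shape Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Suppose that an isotonic or convex function on $[0,1]$ is observed in Gaussian white noise. D\"umbgen~(2003) constructed multiscale confidence bands for such a function and proved their asymptotic optimality, with explicit constants. We give a short, self-contained proof of these results, for the same bands and with the same constants. Chaining is replaced by a single rounding step. The minimax theorem for confidence rectangles is replaced by the observation that certain events are disjoint, which also gives an explicit finite-sample lower bound.

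\bigskip
\noindent{\bf Keywords and phrases.} convex, isotonic, L\'evy distance, local adaptivity, minimax bounds, multiscale statistic

%=====================
\section{Introduction}
%=====================

A nontrivial confidence band for a regression function requires some prior knowledge about that function; see Donoho~(1988). Monotonicity or convexity is sufficient, as shown in various models by Davies~(1995), Hengartner and Stark~(1995) and D\"umbgen~(1998). How narrow such a band can be was determined by D\"umbgen~(2003), cited below as [D]. The optimality theorem of [D] has two parts, each consisting of a lower and an upper bound. The first concerns arbitrary isotonic functions and distances of L\'evy type. The second concerns smooth isotonic or convex functions, for which the width of the band depends on the local slope or curvature.

The proof in [D] has four ingredients. The first is the finiteness of a multiscale statistic, quoted from D\"umbgen and Spokoiny~(2001, Theorem~2.1). That result is derived from a general chaining theorem and bounds on packing numbers. The second is a minimax theorem for randomized confidence rectangles, proved by analyzing the posterior distribution under a three-point prior. The third is a lower bound for testing, quoted from Ingster~(1993). The fourth is the solution of two infinite-dimensional optimization problems.

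The method has since been extended to several dimensions by Datta et al.~(2024) and to treatment effect curves by Doss and VandenBerg~(2026). Both papers quote the finiteness of the multiscale statistic, from D\"umbgen and Spokoiny~(2001) or from its generalization by Datta and Sen~(2021). We are not aware of a proof of the results of [D] which is simpler than the original one.

In the present paper the four ingredients are treated as follows.
\begin{itemize}
\item The multiscale statistic is bounded by rounding each interval once to a grid. No chaining and no packing numbers are needed (Lemma~\ref{Finite}).
\item A narrow band contains at most one vertex of a certain cube of step functions. So the corresponding coverage events are disjoint, and their probabilities can be added up in one line (Lemma~\ref{Decision}~(a)).
\item The testing bound is obtained from the inequalities of Jensen and Cauchy--Schwarz, without truncating likelihood ratios (Lemma~\ref{Decision}~(b)).
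\item The optimization problems are bypassed. Three elementary properties of the kernels suffice (Lemma~\ref{Kernels}), and all constants for smooth functions are then read off from one equation.
\end{itemize}
Beyond elementary probability we use only the Cameron--Martin formula and the reflection principle.

The bands, the kernels, the unfavorable functions and the way of bounding the bias are all due to [D], whose constructions for the lower bounds follow Khas'minskii~(1978). In particular, the fourth item condenses arguments of [D], whereas the first three replace them. The devices behind those three items have precedents in other contexts, which are credited next to the lemmas.

%=============================
\section{Setting and overview}
%=============================

The observation is
$$
	Y(t) \ = \ n^{1/2} \int_0^t f(x)\,dx + W(t) , \qquad 0 \le t \le 1 ,
$$
with a known number $n \ge 1$ and a standard Brownian motion $W$. Let $\GG_1$ be the class of isotonic (non-decreasing) functions $\R \to [-\infty,\infty]$, and let $\GG_2$ be the class of convex functions $\R \to (-\infty,\infty]$. An isotonic or convex function on an interval is regarded as a member of $\GG_1$ or $\GG_2$ by extending it with infinite values. We fix $k \in \{1,2\}$ and assume that $f \in \FF := \GG_k \cap L^2[0,1]$.

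A band is a pair $(\hat\ell,\hat u)$ of functions $[0,1] \to [-\infty,\infty]$ computed from $Y$. For fixed $\alpha \in (0,1)$ we call it {\sl honest} if
$$
	\Pr_f\{\hat\ell \le f \le \hat u\} \ \ge \ 1-\alpha \quad\mbox{for all } f \in \FF .
$$
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$, $\Phi$ for the standard normal distribution function, and
$$
	\Gamma(u) \ := \ (2\log(e/u))^{1/2} , \qquad 0 < u \le 1 .
$$
Limits are taken as $n \to \infty$ if nothing else is said.

Sections~\ref{Levy} and \ref{Smooth} state the two parts of the optimality theorem. They include every numbered result in Sections~3 and 4 of [D], with the numbering of its arXiv version. Section~\ref{Proofs} deduces these results from three lemmas, which are proved independently of it in Sections~\ref{Decision Theory} and \ref{Auxiliary}.

%=====================================================
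\section{Isotonic functions and L\'evy type distances}
\label{Levy}
%=====================================================

Here $k = 1$. For isotonic $g_1,g_2 : [0,1] \to [-\infty,\infty]$ and $\epsilon > 0$, let $D_\epsilon(g_1,g_2)$ be the infimum of all $\lambda \ge 0$ such that
$$
	g_1 \le g_2(\cdot+\epsilon) + \lambda \quad\mbox{and}\quad
	g_2 \le g_1(\cdot+\epsilon) + \lambda \quad\mbox{on } [0,1-\epsilon] .
$$
The L\'evy distance is $\dL := \inf\{\epsilon > 0 : D_\epsilon \le \epsilon\}$. Accordingly, bands in this section have isotonic boundaries. This is no restriction, since passing to $\sup_{y \le x}\hat\ell(y)$ and $\inf_{y \ge x}\hat u(y)$ narrows a band without removing any isotonic function from it.

The first inequality of the next theorem does not appear in [D]. The second one is the lower bound given there.

\begin{Theorem} \label{Levy Lower}
For any band, $0 < \epsilon \le 1$ and $\delta > 0$,
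\begin{equation} \label{Explicit}
	\inf_{f \in \FF} \Pr_f\bigl\{ \hat\ell \le f \le \hat u ,\ D_\epsilon(\hat\ell,\hat u) < 2\delta \bigr\}
	\ \le \ \Phi\bigl( \delta (n\epsilon)^{1/2} \bigr)^{\lceil 1/\epsilon\rceil - 1} .
\end{equation}
Consequently, for a universal function $b$ with $b(\epsilon) \to 0$ as $\epsilon \downarrow 0$,
$$
	\inf_{f \in \FF} \Pr_f\Bigl\{ \hat\ell \le f \le \hat u ,\
		D_\epsilon(\hat\ell,\hat u) < \frac{2\Gamma(\epsilon) - b(\epsilon)}{(n\epsilon)^{1/2}} \Bigr\}
	\ \le \ b(\epsilon) .
$$
\end{Theorem}

\begin{Corollary} \label{Levy Corollary}
Let $\epsilon_n := (8/3)^{1/3} (\log(n)/n)^{1/3}$. There are universal numbers $\beta_n \to 0$ such that any band satisfies
$$
	\inf_{f \in \FF} \Pr_f\bigl\{ \hat\ell \le f \le \hat u ,\
		\dL(\hat\ell,\hat u) < \epsilon_n - \beta_n n^{-1/3} \bigr\} \ \le \ \beta_n .
$$
\end{Corollary}

One band matches these bounds for all $\epsilon$ at once. Let $\kappa$ be the $(1-\alpha)$--quantile of
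\begin{equation} \label{Box}
	\sup_{0 \le s < t \le 1} \Bigl( \frac{|W(t)-W(s)|}{(t-s)^{1/2}} - \Gamma(t-s) \Bigr) ,
\end{equation}
which is finite by Lemma~\ref{Finite} with $\psi = \pm 1_{[0,1]}$. Put
$$
	\hat F(s,t) := \frac{Y(t)-Y(s)}{n^{1/2}(t-s)} , \qquad
	C(s,t) := \frac{\Gamma(t-s)+\kappa}{(n(t-s))^{1/2}} .
$$

\begin{Theorem} \label{Levy Upper}
The band with boundaries
$$
	\hat\ell(x) := \sup_{0 \le s < t \le x} (\hat F - C)(s,t) , \qquad
	\hat u(x) := \inf_{x \le s < t \le 1} (\hat F + C)(s,t)
$$
is honest. Whenever $\hat\ell \le \hat u$, it satisfies
$$
	D_\epsilon(\hat\ell,\hat u) \le \frac{2\Gamma(\epsilon) + 2\kappa}{(n\epsilon)^{1/2}}
	\ \ \mbox{for all } \epsilon \in (0,1] , \qquad
	\dL(\hat\ell,\hat u) \le \epsilon_n + o(n^{-1/3}) .
$$
\end{Theorem}

%===================================
\section{Bands for smooth functions}
\label{Smooth}
%===================================

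\subsection{Bands from kernel estimators}

Now $k$ may be $1$ or $2$. Let $\psi$ be a function of bounded variation which vanishes outside $[-a,a']$, where $a,a' \ge 0$ and $\|\psi\| > 0$. Put $d := a+a'$ and $\psi_{h,t} := \psi((\cdot-t)/h)$. The {\sl window} of a pair $(h,t)$ with $h > 0$ is the interval $[t-ah,t+a'h]$. Only pairs whose window lies in $[0,1]$ are admitted. Define
$$
	Z(h,t) := \frac{\int \psi_{h,t}\,dW}{h^{1/2}\|\psi\|} , \qquad
	T(\pm\psi) := \sup_{h,t} \bigl( \pm Z(h,t) - \Gamma(dh) \bigr) .
$$
Each $Z(h,t)$ is standard normal, and $T(\pm\psi) < \infty$ almost surely by Lemma~\ref{Finite}.

If $\langle 1,\psi\rangle > 0$, we call $\psi$ a kernel. The corresponding estimator of $f(t)$ and its standard deviation are
$$
	\hat f_h(t) := \frac{\int \psi_{h,t}\,dY}{n^{1/2}h\langle 1,\psi\rangle} , \qquad
	v_h := \frac{\|\psi\|}{(nh)^{1/2}\langle 1,\psi\rangle} .
$$
The lower boundary uses a kernel $\psi^-$, and the upper boundary a kernel $\psi^+$. We treat both together by means of a sign $\sigma = \pm 1$; symbols such as $\psi$, $d$, $Z$ and $v_h$ then refer to $\psi^\sigma$. The kernels are required to have a bias of the right sign:
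\begin{equation} \label{Bias}
	B(g) \ := \ \sigma\Bigl( \frac{\langle g,\psi\rangle}{\langle 1,\psi\rangle} - g(0) \Bigr) \ \ge \ 0
	\quad\mbox{for all } g \in \GG_k \cap L^2[-a,a'] .
\end{equation}
In this section $\kappa$ denotes the $(1-\alpha)$--quantile of $\max(T(\psi^-),T(-\psi^+))$. The band of [D] is
\begin{equation} \label{Band}
\begin{aligned}
	\hat\ell(t) &:= \sup_h \bigl( \hat f_h(t) - v_h(\Gamma(dh)+\kappa) \bigr) && \mbox{with } \psi = \psi^- , \\
	\hat u(t) &:= \inf_h \bigl( \hat f_h(t) + v_h(\Gamma(dh)+\kappa) \bigr) && \mbox{with } \psi = \psi^+ .
\end{aligned}
\end{equation}

We say that $f$ is $(\beta,L)$--H\"older if $|f(x)-f(y)| \le L|x-y|^\beta$ on $[0,1]$ in case of $0 < \beta \le 1$, and if $f'$ is $(\beta-1,L)$--H\"older in case of $1 < \beta \le 2$.

\begin{Theorem} \label{Rates}
Under condition \eqref{Bias} the band \eqref{Band} is honest. Suppose that $f \in \FF$ is $(\beta,L)$--H\"older with $\beta \le k$, and let $\omega_n := (\log(en)/n)^{1/(2\beta+1)}$. Then
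$$
	\sup_{[\omega_n,1-\omega_n]} (\hat u - \hat\ell)
	\ \le \ K \omega_n^\beta \Bigl( 1 + \frac{\kappa + T(\psi^+) + T(-\psi^-)}{\log(en)^{1/2}} \Bigr) ,
$$
where $K$ depends only on $\beta$, $L$ and the kernels.
\end{Theorem}

\subsection{Sharp constants}

The optimal kernels found in [D] are listed in Table~\ref{Table}. All of them satisfy $\psi(0) = 1$ and, by Lemma~\ref{Kernels}, condition \eqref{Bias}. We put
$$
	p(x) := \frac{x^k}{k!} , \qquad
	\rho_n := \Bigl( \frac{\log(en)}{n} \Bigr)^{k/(2k+1)} , \qquad
	\Delta^\sigma := \bigl( (k+1/2)\|\psi^\sigma\|^2 \bigr)^{-k/(2k+1)} .
$$

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|cc||c|c|c|c|c|} \hline
$k$ & $\sigma$ & $[-a,a']$ & $\psi(x)$ & $(p+\sigma\psi)(x)$ & $\|\psi\|^2$ & $\Delta^\sigma$ \\ \hline\hline
$1$ & $-$ & $[-1,0]$ & $1+x$ & $-1$ & $1/3$ & $2^{1/3}$ \\
$1$ & $+$ & $[0,1]$ & $1-x$ & $1$ & $1/3$ & $2^{1/3}$ \\
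$2$ & $-$ & $[-2,2]$ & $(1-|x|)(1-|x|/2)$ & $3|x|/2-1$ & $8/15$ & $(3/4)^{2/5}$ \\
$2$ & $+$ & $[-\sqrt2,\sqrt2]$ & $1-x^2/2$ & $1$ & $2^{9/2}/15$ & $(9/128)^{1/5}$ \\ \hline
\end{tabular}
\caption{The optimal kernels. The formulae apply to $x \in [-a,a']$.}
\label{Table}
\end{table}

The two errors of a band, relative to $f$, are denoted by
$$
	R^- := f - \hat\ell \quad\mbox{and}\quad R^+ := \hat u - f .
$$
In the next two theorems $f \in \FF$ is a fixed function with a continuous $k$--th derivative $f^{(k)}$ on $[0,1]$, and $\sigma$ is either sign.

\begin{Theorem} \label{Smooth Lower}
Let $0 \le r < s \le 1$, $L := \max_{[r,s]} f^{(k)}$ and $0 < \gamma < 1$. Uniformly over all honest bands,
$$
	\Pr_f\Bigl\{ \sup_{[r,s]} R^\sigma \ge \gamma \Delta^\sigma L^{1/(2k+1)} \rho_n \Bigr\}
	\ \ge \ 1 - \alpha + o(1) .
$$
\end{Theorem}

\begin{Theorem} \label{Smooth Upper}
Let $\epsilon > 0$ and $w := \max(f^{(k)},\epsilon)^{-1/(2k+1)}$. Under $\Pr_f$, the band \eqref{Band} with the kernels of Table~\ref{Table} satisfies
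\begin{align*}
	w(t) R^\sigma(t) \ &\le \ (\Delta^\sigma + o_p(1)) \rho_n \quad\mbox{for each fixed } t \in (0,1) , \\
	\sup_{[\epsilon,1-\epsilon]} w R^\sigma \ &\le \ \bigl( 2^{k/(k+1/2)} \Delta^\sigma + o_p(1) \bigr) \rho_n .
\end{align*}
\end{Theorem}

%===============
\section{Proofs}
\label{Proofs}
%===============

\begin{proof}[\bf Proof of Theorem~\ref{Levy Lower}]
Let $m := \lceil 1/\epsilon\rceil - 1$, so that $m\epsilon < 1$. For \eqref{Explicit} we may assume $m \ge 1$. Choose $\eta \in (\epsilon,1/m]$, let $I_j := [(j-1)\eta,j\eta)$, and consider the isotonic step functions
$$
	f_\theta(x) \ := \ 2\delta\lfloor x/\eta\rfloor + \delta\sum_{j=1}^m \theta_j 1_{I_j}(x) ,
	\qquad \theta \in \{-1,1\}^m .
$$
Any two of them differ by $2\delta$ on some $I_j$. If both lie in the band, then $\hat u(x) \ge \hat\ell(x+\epsilon) + 2\delta$ at the left endpoint $x$ of $I_j$, whence $D_\epsilon(\hat\ell,\hat u) \ge 2\delta$. Thus the events
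$$
	A_\theta \ := \ \bigl\{ \hat\ell \le f_\theta \le \hat u ,\ D_\epsilon(\hat\ell,\hat u) < 2\delta \bigr\}
$$
are disjoint. Lemma~\ref{Decision}~(a) gives $\min_\theta \Pr_{f_\theta}(A_\theta) \le \Phi(\delta(n\eta)^{1/2})^m$, and \eqref{Explicit} follows as $\eta \downarrow \epsilon$.

Now write $\Gamma = \Gamma(\epsilon)$ and $z := \Gamma^{-1/2}$. For small $\epsilon$,
$$
	1 - \Phi(\Gamma-2z) \ \ge \ z\,\Phi'(\Gamma-z)
	\ = \ (2\pi)^{-1/2} \epsilon \, z \exp(1/z - 1 - z^2/2) .
$$
Since $ze^{1/z} \to \infty$ and $m\epsilon \to 1$, we obtain
\begin{equation} \label{Tail}
	\Phi(\Gamma-2z)^m \ \to \ 0 \quad\mbox{as } \epsilon \downarrow 0 .
\end{equation}
Put $b(\epsilon) := \max(4z,\Phi(\Gamma-2z)^m)$. If $\Gamma > 2z$, the second assertion follows from \eqref{Explicit} with $\delta = (\Gamma-2z)/(n\epsilon)^{1/2}$. Otherwise the event in question is empty.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Levy Corollary} and Theorem~\ref{Levy Upper}]
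For isotonic functions $D_\epsilon$ is non-increasing in $\epsilon$. Hence
\begin{equation} \label{Sandwich}
	\min(\epsilon,D_\epsilon) \ \le \ \dL \ \le \ \max(\epsilon,D_\epsilon) .
\end{equation}
Moreover, $n\epsilon_n^3 = (8/3)\log n$ and $3\log(e/\epsilon_n) = \log n + O(\log\log n)$, so that
\begin{equation} \label{Fixed point}
	\frac{2\Gamma(\epsilon_n) + O(1)}{(n\epsilon_n)^{1/2}}
	\ = \ \epsilon_n \bigl( 1 + O((\log n)^{-1/2}) \bigr) \ = \ \epsilon_n + o(n^{-1/3}) .
\end{equation}
The corollary follows from \eqref{Sandwich}, \eqref{Fixed point} and Theorem~\ref{Levy Lower} with $\epsilon = \epsilon_n$.

For Theorem~\ref{Levy Upper} we argue as in [D]. With probability at least $1-\alpha$, every $\hat F(s,t)$ is within $C(s,t)$ of the mean of $f$ over $[s,t]$. This mean lies between $f(s)$ and $f(t)$, so the band is honest. The interval $[x,x+\epsilon]$ enters the definitions of both $\hat u(x)$ and $\hat\ell(x+\epsilon)$, whence
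$$
	\hat u(x) \ \le \ \hat\ell(x+\epsilon) + 2C(0,\epsilon) .
$$
Here $C(0,\epsilon) \ge 0$, because \eqref{Box} is at least $-\Gamma(1)$. If $\hat\ell \le \hat u$, then also $\hat\ell(x) \le \hat u(x+\epsilon)$. Thus $D_\epsilon(\hat\ell,\hat u) \le 2C(0,\epsilon)$, and \eqref{Sandwich} and \eqref{Fixed point} give the bound for $\dL$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Rates}]
Inserting the model equation into \eqref{Band} yields
\begin{equation} \label{Error}
	R^\sigma(t) \ = \ \inf_h \Bigl( B(f(t+h\,\cdot)) + v_h \bigl( \Gamma(dh) + \kappa + \sigma Z(h,t) \bigr) \Bigr) .
\end{equation}
Both summands are nonnegative if $T(-\sigma\psi) \le \kappa$. Hence the band is honest. (At an endpoint $t$ where $f$ is infinite there is nothing to check: either no $h$ is admitted, or \eqref{Bias} forces $\sigma f(t) = -\infty$.)

For $t \in [\omega_n,1-\omega_n]$ take $h = \omega_n/d$, and let $K$ be a generic constant. The functional $B$ vanishes on constants. For $k = 2$ it vanishes on affine functions $g$, because \eqref{Bias} applies to $\pm g$. Subtracting the Taylor polynomial of $f$ at $t$ therefore gives $B(f(t+h\,\cdot)) \le K\omega_n^\beta$. By \eqref{Error},
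$$
	R^\sigma(t) \ \le \ K\omega_n^\beta + v_h \bigl( 2\Gamma(\omega_n) + \kappa + T(\sigma\psi) \bigr) ,
$$
where $v_h \le K\omega_n^\beta \log(en)^{-1/2}$ and $\Gamma(\omega_n)^2 \le 2\log(en)$. Finally, \eqref{Tail} applied to $m$ disjoint windows of length $\epsilon \downarrow 0$ shows that $T(\pm\psi) \ge 0$ almost surely, so $\kappa \ge 0$. Adding the bounds for the two signs completes the proof.
\end{proof}

\noindent{\bf The bandwidth equation.} The remaining two proofs use the same choice of bandwidth. Let $\lambda_n := (\log(en)/(k+1/2))^{1/2}$. For $L,c > 0$ define $h = h_n(L,c)$ by
\begin{equation} \label{Bandwidth}
	n^{1/2} L h^{k+1/2} \|\psi\| \ = \ c\lambda_n .
\end{equation}
The left side is $n^{1/2}$ times the norm of the bump $Lh^k\psi_{h,t}$. Solving for the height of this bump gives
\begin{equation} \label{Height}
	Lh^k \ = \ c^{k/(k+1/2)} \Delta^\sigma L^{1/(2k+1)} \rho_n .
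\end{equation}
For fixed $c$, and uniformly for $L$ in compact subsets of $(0,\infty)$, we have $\log(1/h) \sim \log(n)/(2k+1)$. Therefore
\begin{equation} \label{Threshold}
	h \to 0 \quad\mbox{and}\quad \Gamma(dh) \ \sim \ (2\log(1/h))^{1/2} \ \sim \ \lambda_n .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{Smooth Lower}]
For $L = 0$ the claim follows from honesty. Otherwise choose an open interval $J \subset [r,s]$ on which $f^{(k)} \ge \gamma L$, and let $h := h_n(L,1)$. Choose $t_1,\ldots,t_m$ such that the windows of the pairs $(h,t_j)$ are disjoint subsets of $J$, with $m$ of exact order $1/h$. Put
$$
	f_j \ := \ f + \sigma\gamma Lh^k\psi_{h,t_j}
	\ = \ \bigl( f - \gamma L\,p(\cdot-t_j) \bigr) + \gamma Lh^k (p+\sigma\psi)\Bigl( \frac{\cdot-t_j}{h} \Bigr) .
$$
On $J$ both summands on the right are isotonic ($k=1$) or convex ($k=2$), by the choice of $J$ and Lemma~\ref{Kernels}~(b). Outside a compact subset of $J$ we have $f_j = f$. Monotonicity and convexity are local properties, so $f_j \in \FF$.

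If the band contains $f_j$, then the event
$$
	A \ := \ \Bigl\{ \max_{i \le m} R^\sigma(t_i) \ge \gamma Lh^k \Bigr\}
$$
occurs, where $R^\sigma$ still refers to $f$. Thus $\Pr_{f_j}(A) \ge 1-\alpha$ for all $j$. The functions $f_j - f$ are orthogonal, and $n^{1/2}\|f_j-f\| = \gamma\lambda_n \sim \gamma(2\log m)^{1/2}$ by \eqref{Bandwidth} and \eqref{Threshold}. Lemma~\ref{Decision}~(b) yields $\Pr_f(A) \ge 1-\alpha+o(1)$, with a remainder not depending on the band. By \eqref{Height} this implies the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Smooth Upper}]
Fix $\tau > 1$ and $c \in \{1,2\}$. Let $L_t := \max(f^{(k)}(t),\epsilon)$ and $h := h_n(L_t,c)$. The following holds for large $n$, uniformly for $t$ in any compact subset of $(0,1)$. The window of $(h,t)$ lies in $[0,1]$, and on it $f^{(k)} \le \tau L_t$, by uniform continuity. Hence \eqref{Bias} applies to the restriction of $\tau L_t h^k p - f(t+h\,\cdot)$ to $[-a,a']$. With Lemma~\ref{Kernels}~(c) and \eqref{Bandwidth} this gives
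$$
	B(f(t+h\,\cdot)) \ \le \ \tau L_t h^k B(p) \ = \ \tau L_t h^k - v_h \tau c\lambda_n .
$$
By \eqref{Error} and \eqref{Height}, it follows that $w(t)R^\sigma(t) \le \tau c^{k/(k+1/2)}\Delta^\sigma\rho_n$ as soon as
\begin{equation} \label{Noise}
	\Gamma(dh) + \kappa + \sigma Z(h,t) \ \le \ \tau c\lambda_n .
\end{equation}
For fixed $t$ the left side is $(1+o_p(1))\lambda_n$ by \eqref{Threshold}, since $Z(h,t)$ is standard normal. For all $t \in [\epsilon,1-\epsilon]$ simultaneously it is at most
$$
	2\Gamma(dh) + \kappa + T(\sigma\psi) \ = \ (2+o_p(1))\lambda_n .
$$
So \eqref{Noise} holds with probability tending to one, with $c = 1$ in the first case and $c = 2$ in the second. Since $\tau > 1$ is arbitrary, both assertions follow.
\end{proof}

%==============================================
\section{Two inequalities from decision theory}
\label{Decision Theory}
%==============================================

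Let $f,g_1,\ldots,g_m \in L^2[0,1]$, where the $g_j$ are orthogonal with $n^{1/2}\|g_j\| = \mu > 0$. For $\theta \in \R^m$ let $\Pr_\theta$ refer to the regression function $f + \sum_j \theta_j g_j$. The Cameron--Martin formula states that
$$
	\frac{d\Pr_\theta}{d\Pr_0} \ = \ \prod_{j=1}^m \exp\bigl( \mu\theta_j X_j - \mu^2\theta_j^2/2 \bigr) ,
	\qquad X_j := \frac{\int g_j\,dY - n^{1/2}\langle g_j,f\rangle}{\|g_j\|} .
$$
Under $\Pr_0$ the $X_j$ are independent and standard normal. Let $e_1,\ldots,e_m$ be the unit vectors of $\R^m$.

\begin{Lemma} \label{Decision}
{\bf (a)} If the events $A_\theta$, $\theta \in \{-1,1\}^m$, are disjoint, then
$$
	\min_\theta \Pr_\theta(A_\theta) \ \le \ \Phi(\mu)^m .
$$
{\bf (b)} If $m \to \infty$ and $\limsup \mu^2/(2\log m) < 1$, then uniformly over all events $A$,
$$
	\Pr_0(A) \ \ge \ \min_{j \le m} \Pr_{e_j}(A) - o(1) .
$$
\end{Lemma}

Part~(a) is the classical bound for deciding among finitely many hypotheses. Cubes of alternatives are also familiar from sharp estimation in supremum norm; see Korostelev~(1993). The conclusion of part~(b) is well known; see Ingster~(1993). The use of Jensen's inequality in its proof is borrowed from information theory; see Yassaee et al.~(2013) and Yassaee~(2015).

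\begin{proof}[\bf Proof of Lemma~\ref{Decision}]
Part~(a) follows on dividing
$$
	\sum_\theta \Pr_\theta(A_\theta) \ \le \ \Ex_0 \max_\theta \frac{d\Pr_\theta}{d\Pr_0}
	\ = \ \bigl( \Ex_0 \exp(\mu|X_1| - \mu^2/2) \bigr)^m \ = \ (2\Phi(\mu))^m
$$
by $2^m$.

For part~(b) let $\Lambda_j := \exp(\mu X_j - \mu^2/2)$, $\Lambda := m^{-1}\sum_j \Lambda_j$ and $H := \Ex_0 \Lambda^{1/2}$. Since $\Ex_0\Lambda = 1$, the Cauchy--Schwarz inequality applied to $|\Lambda^{1/2}-1|(\Lambda^{1/2}+1)$ gives
$$
	\min_j \Pr_{e_j}(A) - \Pr_0(A) \ \le \ \Ex_0 (\Lambda-1)1_A
	\ \le \ \tfrac12 \Ex_0|\Lambda-1| \ \le \ (1-H^2)^{1/2} .
$$
We have $\Ex_0(\Lambda \,|\, X_1) \le 1 + \Lambda_1/m$. By symmetry and Jensen's inequality, conditional on $X_1$,
$$
	H \ = \ \Ex_0 \Lambda_1 \Lambda^{-1/2} \ \ge \ \Ex_0 \Lambda_1 (1+\Lambda_1/m)^{-1/2}
	\ = \ \Ex_0 \bigl( 1 + e^{\mu^2/2 + \mu X_1}/m \bigr)^{-1/2} .
$$
The last step uses that the density $\Lambda_1$ shifts $X_1$ by $\mu$. The right side tends to one by bounded convergence.
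\end{proof}

%=================================================
\section{The multiscale statistic and the kernels}
\label{Auxiliary}
%=================================================

\begin{Lemma} \label{Finite}
If $\psi$ has bounded variation, vanishes outside $[-a,a']$ and satisfies $\|\psi\| > 0$, then $T(\psi) < \infty$ almost surely.
\end{Lemma}

D\"umbgen and Spokoiny~(2001) prove a finer statement involving an iterated logarithm, but only Lemma~\ref{Finite} is needed for confidence bands. It leaves room for an additive constant. At scale $2^{-j}$, adding one to the threshold gains a factor $\exp(-j^{1/2})$ in probability. This pays for a grid so fine that the rounding error is bounded.

The integration by parts below also occurs in D\"umbgen and Spokoiny~(2001). Scale-dependent grids go back to the proof of L\'evy's modulus of continuity. For discrete scan statistics they are used by Walther~(2010), Rivera and Walther~(2013) and, together with a union bound, by Walther and Perry~(2022).

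\begin{Lemma} \label{Kernels}
Each kernel in Table~\ref{Table} has the following properties:

{\bf (a)} condition \eqref{Bias} holds;

{\bf (b)} $p + \sigma\psi \in \GG_k$;

{\bf (c)} $B(p) = 1 - \|\psi\|^2/\langle 1,\psi\rangle$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Finite}]
Replacing $\psi(x)$ with $d^{1/2}\psi(dx-a)/\|\psi\|$ does not change $T(\psi)$. So we may assume that $[-a,a'] = [0,1]$ and $\|\psi\| = 1$. The distributional derivative of $-\psi$ is a signed measure $\nu$ on $[0,1]$ with finite total variation $V$. For $0 \le s < t \le 1$, integration by parts gives
$$
	U(s,t) \ := \ \int \psi_{t-s,s}\,dW \ = \ \int W\bigl( (1-x)s + xt \bigr)\,\nu(dx) ;
$$
as usual, this continuous version of the stochastic integral is the one meant. We have to bound $U(s,t)/(t-s)^{1/2} - \Gamma(t-s)$ from above.

For $j \ge 4$ let $\Gamma_j := \Gamma(2^{-j}) \ge j^{1/2}$, and divide $[0,1]$ into $j2^j$ cells of length $\delta_j := 2^{-j}/j$. Their endpoints are called grid points. Consider two statements:
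\begin{itemize}
\item[(i)] $U(s,t) \le (t-s)^{1/2}(\Gamma_j+1)$ for all grid points $s,t$ with $0 < t-s \le 2^{-j}$.
\item[(ii)] On each cell, $W$ stays within $2 \cdot 2^{-j/2}$ of its value at the left endpoint.
\end{itemize}
Statement (i) involves at most $j^2 2^j$ pairs, so it fails with probability at most
$$
	j^2 2^j \exp(-(\Gamma_j+1)^2/2) \ \le \ j^2 \exp(-j^{1/2}) .
$$
By the reflection principle, $\Pr\{\max_{[0,\delta]}|W| > y\} \le 2\exp(-y^2/(2\delta))$. Hence (ii) fails with probability at most $2j2^j e^{-2j}$. Both bounds are summable. By the Borel--Cantelli lemma there is almost surely a finite $j_o \ge 4$ such that (i) and (ii) hold for all $j \ge j_o$.

Let $2^{-j-1} < t-s \le 2^{-j}$ with $j \ge j_o$. Round $s$ up and $t$ down to grid points $s'$ and $t'$. Then $s' < t'$, because $t-s > 2\delta_j$. For $x \in [0,1]$ the points $(1-x)s+xt$ and $(1-x)s'+xt'$ are at most $\delta_j$ apart, so they lie in the same cell or in adjacent cells. By (ii), the values of $W$ at these points differ by at most $6 \cdot 2^{-j/2}$. Together with (i) and $\Gamma_j \le \Gamma(t-s)$ this yields
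$$
	U(s,t) \ \le \ U(s',t') + 6V2^{-j/2} \ \le \ (t-s)^{1/2} \bigl( \Gamma(t-s) + 1 + 9V \bigr) .
$$
For the remaining pairs, $t-s > 2^{-j_o}$ and $U(s,t)/(t-s)^{1/2} \le 2^{j_o/2} V \max_{[0,1]}|W|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Kernels}]
(a) For $k = 1$, both $\psi$ and $\sigma(g-g(0))$ are nonnegative on $[-a,a']$. For $k = 2$ the kernel is even, so that
$$
	\langle 1,\psi\rangle B(g) \ = \ \sigma \int_0^a S(x)\psi(x)\,dx
	\quad\mbox{with}\quad S(x) := g(x) + g(-x) - 2g(0) .
$$
The function $S$ is convex and nonnegative, with $S(0) = 0$. This settles the case $\sigma = +1$, in which $\psi \ge 0$. For $\sigma = -1$ we have $\langle 1,\psi\rangle = 2/3$ and $\int_0^2 x\psi(x)\,dx = 0$. Thus $S(x)$ may be replaced with $S(x) - xS(1)$. This difference is nonpositive on $[0,1]$, where $\psi \ge 0$, and nonnegative on $[1,2]$, where $\psi \le 0$. Hence the integral is nonpositive.

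(b) The function $q := p + \sigma\psi$ is given in Table~\ref{Table} on $[-a,a']$ and equals $p$ elsewhere. For $k = 1$ it is evidently isotonic. For $k = 2$ and $\sigma = +1$ it equals $\max(1,p)$. For $k = 2$ and $\sigma = -1$ it is continuous, and its derivative is successively $x$, $-3/2$, $3/2$, $x$ on the four intervals separated by $-2,0,2$. This derivative is non-decreasing.

(c) On $[-a,a']$ the function $q$ is constant, apart from the term $3|x|/2$ in the third row of the table, which is orthogonal to $\psi$. Therefore
\[
	0 \ = \ B(q) \ = \ B(p) + \sigma B(\psi) \ = \ B(p) + \|\psi\|^2/\langle 1,\psi\rangle - 1 . \qedhere
\]
\end{proof}

%=======================
\subsection*{References}
%=======================

\begin{description}
\item[]{\sc Datta, A., S. Mukherjee and B. Sen} (2024).
	Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753.
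\item[]{\sc Datta, P. and B. Sen} (2021).
	Optimal inference with a multidimensional multiscale statistic.
	{\sl Electron. J. Statist.}~{\bf 15}. arXiv:1806.02194.
\item[]{\sc Davies, P.L.} (1995).
	Data features. {\sl Statistica Neerlandica}~{\bf 49}, 185--245.
\item[]{\sc Donoho, D.L.} (1988).
	One-sided inference about functionals of a density. {\sl Ann. Statist.}~{\bf 16}, 1390--1420.
\item[]{\sc Doss, C.R. and R.O. VandenBerg} (2026).
	Adaptive confidence bands for a continuous treatment effect curve under shape constraints. arXiv:2611.33440.
\item[]{\sc D\"umbgen, L.} (1998).
	New goodness-of-fit tests and their application to nonparametric confidence sets.
	{\sl Ann. Statist.}~{\bf 26}, 288--314.
\item[]{\sc D\"umbgen, L.} (2003).
	Optimal confidence bands for shape-restricted curves.
	{\sl Bernoulli}~{\bf 9}, 423--449. Updated version (2013): arXiv:1312.6466. Cited as [D].
\item[]{\sc D\"umbgen, L. and V.G. Spokoiny} (2001).
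	Multiscale testing of qualitative hypotheses. {\sl Ann. Statist.}~{\bf 29}, 124--152.
\item[]{\sc Hengartner, N.W. and P.B. Stark} (1995).
	Finite-sample confidence envelopes for shape-restricted densities. {\sl Ann. Statist.}~{\bf 23}, 525--550.
\item[]{\sc Ingster, Y.I.} (1993).
	Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III.
	{\sl Math. Methods Statist.}~{\bf 2}, 85--114, 171--189, 249--268.
\item[]{\sc Khas'minskii, R.Z.} (1978).
	A lower bound on the risks of nonparametric estimates of densities in the uniform metric.
	{\sl Theory Probab. Appl.}~{\bf 23}, 794--798.
\item[]{\sc Korostelev, A.P.} (1993).
	An asymptotically minimax regression estimator in the uniform norm up to exact constant.
	{\sl Theory Probab. Appl.}~{\bf 38}, 737--743.
\item[]{\sc Rivera, C. and G. Walther} (2013).
	Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics.
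	{\sl Scand. J. Statist.}~{\bf 40}, 752--769.
\item[]{\sc Walther, G.} (2010).
	Optimal and fast detection of spatial clusters with scan statistics. {\sl Ann. Statist.}~{\bf 38}, 1010--1033.
\item[]{\sc Walther, G. and A. Perry} (2022).
	Calibrating the scan statistic: finite sample performance versus asymptotics.
	{\sl J. Roy. Statist. Soc. B}~{\bf 84}. arXiv:2008.06136.
\item[]{\sc Yassaee, M.H.} (2015).
	One-shot achievability via fidelity. {\sl Proc. IEEE Int. Symp. Information Theory}.
\item[]{\sc Yassaee, M.H., M.R. Aref and A. Gohari} (2013).
	A technique for deriving one-shot achievability results in network information theory.
	{\sl Proc. IEEE Int. Symp. Information Theory}.
\end{description}

\end{document}
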